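\documentclass[12pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cov}{\vartriangleright}

\begin{document}

\title[Possible and forced coverings]{Possible and forced coverings of boundary points of space-times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The abstract boundary of Scott and Szekeres divides the boundary points of a space-time into eight types, and orders them by a covering relation. Irmer showed that one type can cover another whenever the definitions do not forbid it. This paper characterises the configurations of arbitrarily many boundary points that can occur. In each dimension $n\geq 2$, all of them occur in a single globally hyperbolic space-time, which is a vacuum solution for $n\geq 4$. For configurations of at most $\aleph_1$ points, the restrictions on pairs are the only restrictions. We also determine which coverings are unavoidable. Every mixed point at infinity covers a pure point at infinity, and this is the only forced covering not contained in the definitions. In particular, a directional singularity need not cover a pure singularity, even in a maximally extended space-time.
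\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The appearance of the edge of a space-time depends on the embedding used to look at it. The abstract boundary, or \textit{a}-boundary, of Scott and Szekeres \cite{SS} deals with this by admitting all open embeddings at once. One boundary point covers another if every sequence converging to the second converges to the first. The metric divides boundary points into eight types, and \cite{SS} gives a table of the types that may cover one another. Irmer \cite{Irmer} showed that every entry not excluded by the definitions occurs. Each of her examples treats a few entries, and nearly all are two dimensional.

A table of possible pairs leaves two questions open. The first is whether there are further restrictions, which only appear when three or more boundary points are compared. The second is which coverings must occur. For instance, the Curzon solution has a directional singularity covering a pure singularity, see \cite{Irmer}, and one would like to know whether a pure singularity can always be extracted from a directional one.

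The closest later work concerns the construction of individual boundary points. The Endpoint Theorem of Scott and Whale \cite{SW} attaches a boundary point to the end of a tube around a curve. Liu, Andrews and Scott \cite{LAS} narrow such a tube around a geodesic until no other geodesic ends at the new point. For maximally extended manifolds, they give a sufficient condition for the point to be a pure singularity, namely the absence of intertwined geodesics.

The aim of this paper is to answer both questions in every dimension. Theorem \ref{possible} characterises the possible configurations, and realises all of them in one globally hyperbolic space-time. In dimension four this is an open subset of a Kasner vacuum. Its boundary points therefore contain a copy of the boundary points of every other pseudo-Riemannian manifold, with the same types and the same covering relation. Irmer's result is recovered from configurations of two points. Theorem \ref{forced} decides, for each of the 64 ordered pairs of types, whether a covering occurs always, sometimes or never.

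Section \ref{defns} recalls the classification. Section \ref{constructions} states the results and describes the gluing constructions used throughout. The universal space-time is built in Section \ref{universal}. Section \ref{mixed} proves the one nontrivial forced covering, and the examples of Section \ref{examples} show that there are no others.

\section{Background and Definitions}
\label{defns}

Manifolds are connected, Hausdorff, paracompact and of dimension $n\geq 2$. Manifolds, metrics and extensions are $C^\infty$. A space-time is a time-oriented Lorentzian manifold. As in the examples of \cite{Irmer}, the curves used for the classification are the affinely parametrised geodesics. The first three definitions are from \cite{SS}.

\begin{defn}[Envelopments and covering]
An \textit{envelopment} of $\M$ is an embedding $\phi:\M\to\widehat{\M}$ into a manifold of the same dimension. A \textit{boundary point} is a point of $\partial\phi(\M)$, and a \textit{boundary set} is a nonempty set of boundary points of one envelopment. We call $\phi^{-1}(\mathcal U)$ a \textit{trace} of the boundary set $B$ if $\mathcal U$ is an open neighbourhood of $B$. The set $B$ \textit{covers} $B'$, written $B\cov B'$, if each trace of $B$ contains a trace of $B'$. Sets that cover each other are \textit{equivalent}.
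\end{defn}

For $m_j\in\M$, write $m_j\to p$ if $\phi(m_j)\to p$. By \cite[Theorem 19]{SS}, $B$ covers a point $q$ if and only if every sequence converging to $q$ has a subsequence converging to a point of $B$. This criterion will be used without comment.

\begin{defn}[Regular and approachable points]
A boundary point $p$ is \textit{regular} if the metric extends to a metric on an open subset of $\widehat{\M}$ containing $\phi(\M)\cup\{p\}$. A geodesic $\gamma:[a,b)\to\M$ \textit{approaches} $p$ if some sequence of its points converges to $p$. The geodesic is \textit{finite} if $b<\infty$, and \textit{infinite} otherwise.
\end{defn}

\begin{defn}[The eight types]
Regular points have type $R$, and irregular points approached by no geodesic have type $U$.

An irregular point approached by some geodesic, but by no finite one, is a \textit{point at infinity}. It is \textit{removable} ($I_r$) if it is covered by a boundary set of regular points, and \textit{essential} otherwise. An essential point at infinity is \textit{mixed} ($I_m$) if it covers a regular point, and \textit{pure} ($I_p$) otherwise.

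An irregular point approached by a finite geodesic is a \textit{singularity}. It is \textit{removable} ($S_r$) if it is covered by a boundary set containing no singularity, and \textit{essential} otherwise. An essential singularity is \textit{directional} ($S_d$) if it covers a regular point or a point at infinity, and \textit{pure} ($S_p$) otherwise.
\end{defn}

\begin{defn}[Covering diagram]
A \textit{diagram} is a set $P$ with a reflexive, transitive relation $\geq$, each element of which is labelled by one of the eight types. It is \textit{realised} in $(\M,g)$ if there are boundary points $p_\xi$, $\xi\in P$, of the prescribed types, such that $p_\xi\cov p_\eta$ if and only if $\xi\geq\eta$.
\end{defn}

Antisymmetry is not required, because equivalent points can have different types.

\begin{defn}[The order $\F$]
Let $\F$ be the set of functions $f:\N=\{1,2,\dots\}\to(0,1]$ with infimum $0$. Write $f\succeq f'$ if $f'(k_j)\to0$ implies $f(k_j)\to0$ for every sequence $(k_j)$ in $\N$.
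\end{defn}

A \textit{ray} will mean a proper smooth embedding of a half-open interval in $\M$. The following tests are used to identify types.

\begin{lem}
\label{tests}
\begin{enumerate}[(a)]
\item Suppose $m_j\to p$ and $|K(m_j)|\to\infty$, where $K$ is the scalar curvature or the Kretschmann scalar. Then no set of regular points covers $p$. If the $m_j$ lie on a finite geodesic, then $p$ is an essential singularity.
\item Every trace of a boundary point contains a ray. Every trace of a regular point contains uncountably many pairwise disjoint geodesic rays.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Any set covering $p$, including $\{p\}$, contains the limit of a subsequence. This limit is irregular, and in the second case it is a singularity.

(b) In a small coordinate ball about the boundary point, start at a point of $\M$ and move radially inwards until first leaving $\M$. This gives a ray. At a regular point, use normal coordinates of the extension. The open set $\M$ meets uncountably many radii.
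\end{proof}

\section{Results and Constructions}
\label{constructions}

The blank entries of Table \ref{table} are the coverings excluded by the definitions, as in \cite{SS,Irmer}. They follow from transitivity, and the fact that a geodesic approaching $q$ approaches every point covering $q$. Call a diagram \textit{admissible} if, whenever $\xi\geq\eta$, the entry in the row of the label of $\xi$ and the column of the label of $\eta$ is not blank.

\begin{table}[ht]
\centering
$\begin{array}{c|cccccccc}
\cov & R & U & I_r & I_m & I_p & S_r & S_d & S_p\\ \hline
R   & \bullet & \circ & \circ & & & \circ & & \\
U   & \circ & \bullet & & & & & & \\
I_r & \circ & \circ & \bullet & & & & & \\
I_m & \bullet & \circ & \circ & \bullet & \bullet & & & \\
I_p & & \circ & \circ & & \bullet & & & \\
S_r & \circ & \circ & \circ & \circ & \circ & \bullet & & \\
S_d & \circ & \circ & \circ & \circ & \circ & \circ & \bullet & \circ\\
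S_p & & \circ & & & & \circ & & \bullet
\end{array}$
\medskip
\caption{A point of the row type covers a point of the column type always ($\bullet$), sometimes ($\circ$) or never (blank).}
\label{table}
\end{table}

\begin{thm}[Possible coverings]
\label{possible}
For each $n\geq2$ there is a globally hyperbolic $n$ dimensional space-time $\M_n$, Ricci flat if $n\geq4$, such that the following are equivalent for every diagram $P$.
\begin{enumerate}[(i)]
\item $P$ is realised in some pseudo-Riemannian manifold, of any dimension and signature.
\item $P$ is admissible, and there are $f_\xi\in\F$ with $f_\xi\succeq f_\eta$ if and only if $\xi\geq\eta$.
\item $P$ is realised in $\M_n$.
\end{enumerate}
\end{thm}

The second condition in (ii) does not involve the labels, and is automatic for diagrams that are not too large.

\begin{cor}
\label{aleph}
A diagram with at most $\aleph_1$ elements, in particular a finite or countable one, is realised in $\M_n$ if and only if it is admissible.
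\end{cor}

\begin{proof}
The sets $\{\eta:\eta\leq\xi\}$ generate a Boolean algebra with at most $\aleph_1$ elements. By Parovi\v{c}enko's theorem \cite{Par}, every such algebra embeds in the algebra of subsets of $\N$ modulo finite sets. So there are infinite sets $A_\xi\subset\N$ such that $A_\eta\setminus A_\xi$ is finite exactly when $\xi\geq\eta$. Put $f_\xi(k)=1/k$ on $A_\xi$, and $f_\xi(k)=1$ elsewhere.
\end{proof}

\begin{thm}[Forced coverings]
\label{forced}
Fix $n\geq2$. For each entry $\bullet$ of Table \ref{table}, every point of the row type, in every $n$ dimensional space-time, covers a point of the column type. For each entry $\circ$, there are points of the row type in $n$ dimensional space-times that do so, and others that do not.
\end{thm}

\medskip
\textbf{Attaching a point.} Let $N$ be the open unit ball in $\R^n$. A \textit{patch} is an embedding $\psi:W\to N\setminus\{0\}$ of a nonempty open set $W\subset\M$, such that $|\psi(m_j)|\to1$ whenever $m_j\in W$ converges to a point of $\M\setminus W$. The graph of $\psi$ is then closed in $\M\times N$. Hence $\M\cup_\psi N$ is Hausdorff, and is an envelopment of $\M$. Two patches with disjoint domains can be attached at the same time.

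If $\inf|\psi|=0$, the origin of $N$ is a boundary point, called the \textit{centre} of the patch. A sequence converges to it exactly when it is eventually in $W$ and $\psi(m_j)\to0$. Conversely, a coordinate ball about any boundary point gives a patch. Obtaining envelopments from charts in this way is the approach of \cite{Whale}.

\medskip
\textbf{Adding points together.} Several examples in \cite{Irmer} are made by bringing finitely many boundary points together. We need a version with infinitely many weighted pieces. Say that a patch \textit{omits a radius} if its image misses some radius of $N$. Part (a) below is the device of \cite[Example 29]{SS}.

\begin{lem}
\label{sum}
\begin{enumerate}[(a)]
\item Every boundary point is equivalent to an irregular one.
\item Let $\psi_i:W_i\to N$ be countably many patches, each omitting a radius, whose domains are disjoint and form a locally finite family. Let $\mu_i\in[0,1)$. Put $d=\mu_i+|\psi_i|$ on $W_i$, and $d=\infty$ elsewhere. If $\inf d=0$, there is an irregular boundary point $p$ such that $m_j\to p$ if and only if $d(m_j)\to0$.
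\end{enumerate}
\end{lem}

\begin{proof}
(a) If the centre of $\psi$ is regular, replace $\psi$ by $\psi/|\psi|^{1/2}$. The old coordinates are given in terms of the new by $z=|z'|z'$. The new components of the metric therefore tend to zero at the centre.

(b) Choose disjoint open caps in $S^{n-1}$. Let $\sigma_i$ be a diffeomorphism from the complement of the direction omitted by $\psi_i$ onto the $i$th cap. On $W_i$, put
\[
\psi=\bigl(\mu_i+(1-\mu_i)|\psi_i|\bigr)\,\sigma_i\bigl(\psi_i/|\psi_i|\bigr).
\]
This embeds $\bigcup W_i$, and is a patch by local finiteness. We have $d/2\leq|\psi|\leq d$. Now apply (a) to its centre.
\end{proof}

We call $p$ the \textit{sum} of the patches with \textit{weights} $\mu_i$. Weights that are not mentioned are zero.

\medskip
\textbf{Horns.} Let $H=\{z=(z_1,z')\in\R\times\R^{n-1}: |z|\leq1,\ z_1>0\}$. A \textit{horn} is a proper embedding $\chi:H\to\M$, or its image. The inverse of $\chi$ on the interior is a patch omitting a radius. Its centre is the \textit{tip} of the horn.

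Any neighbourhood of a ray contains a tubular neighbourhood, and hence a horn whose axis $z'=0$ is the ray. This is the construction in the Endpoint Theorem \cite{SW}. By reparametrising, $z_1$ can be made as small as we please on a given compact subarc not containing the initial point.

A horn is \textit{thin} if it does not contain uncountably many pairwise disjoint geodesic rays.

\begin{lem}
\label{noregular}
Consider a sum of horns. Suppose they are all thin, apart from finitely many at whose tips the Kretschmann scalar tends to infinity. Then the sum covers no regular point.
\end{lem}

\begin{proof}
Curvature is bounded near a regular point. If such a point were covered by the sum, a small trace of it would therefore lie in the union of the interiors of the thin horns. Each ray in this trace lies in a single horn, and there are countably many horns. This contradicts Lemma \ref{tests}(b).
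\end{proof}

Narrowing a tube to exclude geodesics is also the idea of \cite[Proposition 3.2]{LAS}. Our tubes need not follow geodesics, so a compactness argument is enough.

\begin{lem}
\label{gate}
Fix an auxiliary Riemannian metric on a pseudo-Riemannian manifold. Let $Z$ be a closed set, $a\in Z$, and $O$ a neighbourhood of $a$. Suppose that no nonconstant geodesic with $\gamma(0)=a$ stays in $Z$ on an open interval about $0$. Then for small $\delta>0$, there is no geodesic segment with both ends outside $O$ that passes within $\delta$ of $a$, and stays within $\delta$ of $Z$ while in $O$.
\end{lem}

\begin{proof}
Otherwise take such segments $\gamma_k$ for $\delta=1/k$, parametrised so that $\gamma_k(0)\to a$ and $\dot\gamma_k(0)$ has auxiliary length one. A subsequence converges on an interval about $0$ to a nonconstant geodesic. On a small enough interval the $\gamma_k$ remain in $O$, so do not reach their ends. The limit then lies in $Z$.
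\end{proof}

\begin{lem}
\label{thin}
Any neighbourhood of a ray contains a thin horn, whose axis agrees with the ray along any prescribed compact initial arc.
\end{lem}

\begin{proof}
Perturb the ray beyond the given arc, so that it has points $a_k$, leaving every compact set, at which its acceleration is not tangent to it. Choose a locally finite family of relatively compact neighbourhoods $O_k$ of these points. Let $\delta_k$ be given by Lemma \ref{gate}, with $Z$ the ray. Make the horn so narrow that its part in $O_k$ is within $\delta_k$ of the ray, and its cross-section at $a_k$ is within $\delta_k$ of $a_k$. Any ray in the horn has $z_1\to0$, so passes through all but finitely many of these cross-sections. It therefore cannot be a geodesic.
\end{proof}

\section{A Universal Example}
\label{universal}

The space-time $\M_n$ consists of a central region reaching down to a curvature singularity, and two infinitely long spikes. One spike contains an infinite geodesic and the other is slightly bent. Short pieces of the spikes will be moved isometrically into one coordinate ball, much as a spike is wound around a cylinder in \cite[Example 24]{Irmer}. The bent spike records the order of a diagram, and the other parts adjust the types.

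\medskip
\textbf{The ambient space-time.} Let $\X=(0,\infty)\times\R^{n-1}$, with coordinates $(t,x)$. For $n\geq3$ put
\begin{equation}
\label{kasner}
g=-t^4dt^2+2t^{-2}(dx^1)^2+t^4\bigl((dx^2)^2+(dx^3)^2\bigr)+\sum_{a\geq4}(dx^a)^2,
\end{equation}
omitting terms with index greater than $n-1$. The proper time is $t^3/3$. For $n\geq4$ this is the Kasner vacuum with exponents $(-\frac13,\frac23,\frac23,0,\dots,0)$. For $n=2$, take a diagonal Lorentzian metric with coefficients depending only on $t$, given by \eqref{kasner} for $t\leq\frac14$ and by $-dt^2+(dx^1)^2$ for $t\geq\frac12$. In all cases the Kretschmann scalar is a positive multiple of $t^{-12}$ for $t\leq\frac14$.

Define constant vectors $e$ and $v$ by
\[
e=\frac{\partial_1+\partial_2}{\sqrt2},\quad v=100\,\frac{\partial_1-\partial_2}{\sqrt2}\quad(n\geq3),\qquad\quad e=\partial_1,\quad v=\partial_t\quad(n=2).
\]
Within the region $t>\frac12$, translations along $e$ and $v$ preserve $g$, and the lines in these directions through points of $\{t=1\}$ are geodesics. For $n\geq3$, this last fact holds because $\partial_t g(e,e)=\partial_t g(v,v)=0$ at $t=1$.

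Write $x=se+100y$, where $y$ is orthogonal to $e$ in $\R^{n-1}$. Distances between points of $\X$ will be Euclidean distances in the coordinates $(s,t,y)$. In these coordinates, $e$ and $v$ are orthonormal.

\medskip
\textbf{The open subset.} For $i\in\Z$, put $s_i=1000i+500$ and $\eps_i=10^{-4}4^{-|i|}$. Let $\eps(s)$ be the continuous function equal to $\frac32$ on $[-10,10]$, equal to $\eps_i$ on $[s_i-1,s_i+1]$, and linear on the remaining intervals. Put
\[
w(s)=\frac1{100}\sum_{i<0}\max\{0,\,1-|s-s_i+3|\},
\]
and define
\[
\M_n=\{(s,t,y)\in\X:\ |t-1-w(s)|+|y|<\eps(s)\}.
\]
This is a connected open subset of $\{t<3\}$.

The slices of constant $t$ are Cauchy surfaces of $\X$. Causal curves in $\{t<3\}$ satisfy $|dx/dt|\leq20$, so $|ds/dt|\leq20$ and $|dy/dt|\leq\frac15$. The set $\M_n$ is given by $u_-<t<u_+$, where $u_\pm=1+w\pm(\eps-|y|)$. Since $w$ and $\eps$ have slopes of size at most $\frac1{100}$, both $t-u_+$ and $t-u_-$ increase along future directed causal curves in $\{t<3\}$. Thus $\M_n$ is causally convex in $\X$, and is globally hyperbolic.

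Call $Q_i=\M_n\cap\{|s-s_i|<1\}$ the $i$th \textit{window}. Its midpoint is $a_i=(s_i,1,0)$, and $b_i=a_i+\eps_iv$ lies on the boundary of $\M_n$ in $\X$.

\begin{lem}
\label{geodesics}
Let $\gamma$ be a geodesic of $\M_n$.
\begin{enumerate}[(a)]
\item $\gamma$ meets only finitely many windows with $i<0$.
\item If $\gamma$ meets $Q_i\cap\{|s-s_i|\leq\frac12\}$ for infinitely many $i$, it is infinite.
\item If $\gamma$ approaches $b_0$, it is finite.
\item If $\inf t=0$ on $\gamma$, then $\gamma$ is finite, $t\to0$, and $x^1=\mathrm{const}+O(t^4)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Otherwise $\gamma$ crosses the slab $|s-s_i+3|\leq1$ for all sufficiently negative $i$. Translate these slabs along $e$ to $|s|\leq1$. The translated segments come arbitrarily close to the fixed curve $y=0$, $t=1+\frac1{100}\max\{0,1-|s|\}$, uniformly on the slab. This curve has a corner at $s=0$, contradicting Lemma \ref{gate} in $\X$.

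For the other parts, write $g=-A(t)dt^2+\sum h_a(t)(dx^a)^2$. The quantities $k_a=h_a\dot x^a$ and $\kappa=-g(\dot\gamma,\dot\gamma)$ are constant, and
\[
A\dot t^2=\kappa+\sum k_a^2/h_a.
\]
So the coordinate speed of $\gamma$ is bounded while $\frac12\leq t\leq\frac32$.

(b) Each passage from the middle half of a window to one of its ends takes an amount of parameter that is bounded below.

(c) If $k=0$, then $x$ is constant and $t$ is monotone, so $\gamma$ converges to $b_0$. If $k\neq0$, then $\sum k_ax^a$ increases along $\gamma$, and so converges to its value at $b_0$. Near $b_0$ its derivative is bounded below by a positive constant, while the speed is bounded above. Hence $\gamma$ crosses each small shell about $b_0$ only finitely often, and again converges to $b_0$. A geodesic with an endpoint in $\X$ is finite and extends through it, as is seen in a convex neighbourhood.

(d) For $t\leq\frac14$ we have $t^4\dot t^2=\Phi(t)=\kappa'+\frac12k_1^2t^2+\ell t^{-4}$, with constants $\kappa'$ and $\ell\geq0$. Since $\Phi\geq0$ at arbitrarily small $t$, either $\ell>0$ or $\kappa'\geq0$. Also $\Phi\not\equiv0$, since $t$ is not constant in this region. For small $t$ it follows that $\Phi\geq\frac12k_1^2t^2$, and that $\Phi\geq ct^2$ for some $c>0$. The second inequality shows that once $\gamma$ descends far enough, it continues to $t=0$ in finite parameter. The first gives $|dx^1/dt|=|k_1|t^4/(2\sqrt\Phi)\leq t^3$.
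\end{proof}

\medskip
\textbf{Regular points.} Given $f\in\F$, define weights
\[
\mu_i=\frac{f(|i|)+2^{-|i|}}{20}\quad(i<0),\qquad \mu_0=0,\qquad \mu_i=\frac{2^{-i}}{20}\quad(i>0).
\]
In what follows, $J$ is a subset of $\Z$ containing all negative integers.

\begin{lem}
\label{windows}
There is a patch with domain in $\bigcup_{i\in J}Q_i$, omitting a radius, whose centre $r(f,J)$ is regular. A sequence $m_j\in Q_{i_j}$, with $i_j\in J$, converges to $r(f,J)$ if and only if $\mu_{i_j}+|m_j-b_{i_j}|\to0$.
\end{lem}

\begin{proof}
For $i\neq0$ we first choose $\lambda_i\in[\mu_i,2\mu_i]$ so that the intervals $[\lambda_i-\eps_i,\lambda_i+\eps_i]$ are disjoint. Since $\eps_i/\mu_i\leq2^{-|i|}/500$, the logarithm of the $i$th interval lies within $\beta_i=2^{-|i|}/250$ of $\log\lambda_i$. Make the choices in order of increasing $|i|$. At each stage the excluded values of $\log\lambda_i$ have measure at most $4\sum_{k\neq0}\beta_k<\log2$, so a choice remains. Put $\lambda_0=-\eps_0$.

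Let $\tau_i$ be translation by $\lambda_iv-s_ie$. The cross-section of $Q_i$ is an open ball of radius $\eps_i$ for the norm $|t-1|+|y|$, in which $v$ has length one. So the sets $\tau_i(Q_i)$ are disjoint, and miss the line $t=1$, $y=0$.

Identify $N$ with the ball of radius $\frac14$ about $o=(0,1,0)$. The restrictions of the $\tau_i$ to $Q_i\cap\tau_i^{-1}(N)$, $i\in J$, together form a patch omitting a radius. This patch is an isometry onto an open subset of $(N,g)$. The metric therefore extends over $\M_n\cup N$, and the centre is regular.

For $m\in Q_0$ we have $|\tau_0m-o|=|m-b_0|$. For $m\in Q_i$ with $i\neq0$, the vector $\tau_im-o$ has component $s-s_i$ along $e$, and its transverse part has length between $\mu_i/2$ and $3\mu_i$. Also $|m-b_i|$ differs from $|s-s_i|$ by at most $2\eps_i\leq\mu_i$. This proves the last assertion.
\end{proof}

\medskip
\textbf{Horns in $\M_n$.} Identify $\R^{n-1}$ with the Euclidean orthogonal complement of $v$, and put
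\[
\chi_i(z)=b_i-\tfrac32\eps_iu\,v+\tfrac1{10}\eps_iu^2z',\qquad u=z_1^{1/(|i|+1)}.
\]
Since $|1-\frac32u|\leq1-\frac12u$ for $0<u\leq1$, this is a horn in $Q_i$. A geodesic ray in it ends at $b_i$, extends through $b_i$ in $\X$, and is tangent to $v$ there. Any two such rays overlap, so $\chi_i$ is thin. Note that
\begin{equation}
\label{hornfacts}
a_i=\chi_i\bigl((\tfrac23)^{|i|+1},0\bigr),\qquad |\chi_i(z)-b_i|\leq2\eps_iu.
\end{equation}
The inequality shows that $r(f,J)$ covers the sum of the horns $\chi_i$, $i\in J$, with weights $\mu_i$.

Two more horns lie in the central region. In the coordinates $(t,x)$ they are
\[
\chi_S(z)=\tfrac14z_1\,(1,\,z'),\qquad \chi_E(z)=\tfrac14z_1\,(1,\,z'+3\partial_1).
\]
They are disjoint, since $x^1\leq t$ on the first and $x^1\geq2t$ on the second. The Kretschmann scalar tends to infinity at both tips. The tip of $\chi_S$ is approached by the finite geodesic $x=0$. The tip of $\chi_E$ is unapproachable, because a geodesic approaching it would have $x^1=O(t^4)$, by Lemma \ref{geodesics}(d).

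\begin{proof}[Proof of Theorem \ref{possible}]
Clearly (iii) implies (i).

Assume (i). The diagram is admissible by the definitions. Choose a dense sequence $(m_k)$ in the manifold. Let $d_\xi$ be the distance to $p_\xi$ for some Riemannian metric on its enveloping manifold, and put $f_\xi(k)=\min\{1,d_\xi(m_k)\}$. Then $f_\xi\in\F$, and $p_\xi\cov p_\eta$ implies $f_\xi\succeq f_\eta$. Conversely, suppose that $f_\xi\succeq f_\eta$ and $m'_j\to p_\eta$. Choose $m_{k_j}$ at which both $d_\xi$ and $d_\eta$ are within $1/j$ of their values at $m'_j$. Then $f_\eta(k_j)\to0$, so $f_\xi(k_j)\to0$, so $m'_j\to p_\xi$. This proves (ii).

Assume (ii). Let $L(\xi)$ be the set of labels of the elements $\eta\leq\xi$. Let $J(\xi)$ consist of the negative integers, together with $0$ if $S_r\in L(\xi)$, and the positive integers if $L(\xi)$ meets $\{I_r,I_m,I_p\}$. Form the sum of the following patches:
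\begin{enumerate}
\item the patch of $r(f_\xi,J(\xi))$ if $L(\xi)$ meets $\{R,I_m,S_d\}$, and otherwise the horns $\chi_i$, $i\in J(\xi)$, with the weights $\mu_i$ determined by $f_\xi$;
\item the horn $\chi_E$, if $L(\xi)$ meets $\{I_m,I_p\}$;
\item the horn $\chi_S$, if $L(\xi)$ meets $\{S_d,S_p\}$.
\end{enumerate}
Write $r_\xi=r(f_\xi,J(\xi))$. If $\xi$ has label $R$, admissibility shows that the sum is equivalent to $r_\xi$, and we put $p_\xi=r_\xi$. Otherwise let $p_\xi$ be the sum, which is irregular.

Every sequence converging to $p_\xi$ has a subsequence of one of five kinds. It runs through windows with $i\to-\infty$, or through windows with $i\to\infty$, or converges to $b_0$, to the tip of $\chi_E$, or to the tip of $\chi_S$.

\textit{The order.} If $\xi\geq\eta$, then $L(\xi)\supset L(\eta)$ and $f_\xi\succeq f_\eta$. Each piece used for $\eta$ is used for $\xi$, except that the horns $\chi_i$ may be replaced by the windows containing them. Along a sequence of negative indices, the weights for $\xi$ tend to zero if those for $\eta$ do. By Lemma \ref{windows} and \eqref{hornfacts}, a sequence of any of the five kinds that converges to $p_\eta$ also converges to $p_\xi$. So $p_\xi\cov p_\eta$. Conversely, $a_{-k_j}\to p_\xi$ if and only if $f_\xi(k_j)\to0$. So $p_\xi\cov p_\eta$ implies $f_\xi\succeq f_\eta$, and hence $\xi\geq\eta$.

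\textit{The types.} The line $t=1$, $y=0$, $s\geq0$ is an infinite geodesic through the $a_i$ with $i>0$. The segment from $a_0$ to $b_0$ is a finite geodesic along the axis of $\chi_0$. Together with Lemma \ref{geodesics} and the properties of $\chi_S$ and $\chi_E$, this shows:
\begin{itemize}
\item an infinite geodesic approaches $p_\xi$ if and only if $J(\xi)$ contains the positive integers;
\item a finite geodesic approaches $p_\xi$ if and only if $0\in J(\xi)$ or $\chi_S$ is used.
\end{itemize}
By admissibility, $L(\xi)$ lies in the row of Table \ref{table} given by the label of $\xi$. We take the seven irregular labels in turn.
\begin{itemize}
\item[$U$.] Only negative windows are involved, so $p_\xi$ is unapproachable.
\item[$I_r$.] The point is at infinity. Neither $\chi_E$ nor $\chi_S$ is used, so $r_\xi$ covers it.
\item[$I_m$.] The point is at infinity, and covers $r_\xi$. It is essential by Lemma \ref{tests}(a), because $\chi_E$ is used.
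\item[$I_p$.] The point is again an essential point at infinity. It is a sum of horns, and covers no regular point by Lemma \ref{noregular}.
\item[$S_r$.] The point is a singularity, and $\chi_S$ is not used. Attach the patches of $r_\xi$ and $\chi_E$ at the same time. Their two centres form a boundary set covering $p_\xi$. One is regular and the other unapproachable, so $p_\xi$ is removable.
\item[$S_d$.] The point covers $r_\xi$. It is an essential singularity by Lemma \ref{tests}(a), because $\chi_S$ is used.
\item[$S_p$.] The point is again an essential singularity. It covers no regular point, by Lemma \ref{noregular}. It covers no point at infinity, because no infinite geodesic approaches it.
\end{itemize}
This proves (iii).
\end{proof}

\section{Mixed Points at Infinity}
\label{mixed}

A mixed point at infinity might be essential for a reason that is not visible along any one sequence. The difficulty is to discard all of its regular points while keeping that obstruction. We do this by keeping many short timelike arcs.

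\begin{prop}
\label{skeleton}
Let $p$ be a boundary point of a space-time $\M$, and let $m_k\to p$. Then $p$ covers an irregular point $q$ such that
\begin{enumerate}[(a)]
\item a subsequence of $(m_k)$ converges to $q$;
\item $q$ covers no regular point;
\item every boundary set of regular points that covers $q$ also covers $p$.
\end{enumerate}
\end{prop}

\begin{proof}
Take a patch with centre $p$, and identify its domain $W$ with its image in $N$. Let $\delta(x)$ be the Euclidean distance from $x\in W$ to $\R^n\setminus W$, so that $\delta(x)\leq|x|$. Put $A=\{x\in W:|x|\leq\frac14\}$.

\textit{Step 1: the arcs.} Say that a compact arc $\alpha$ \textit{catches} $x\in W$ if there is a continuous vector field $V$ along $\alpha$, future timelike at one end and past timelike at the other, such that
\[
\exp_yV(y)=x\quad\text{and}\quad|g(V(y),V(y))|\leq|x|\qquad\text{for all }y\in\alpha.
\]
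Fix a timelike vector field on $\M$, and let $c\in A$. In a convex normal neighbourhood of $c$, a short arc of the integral curve centred at $c$ catches $c$, with strict inequality. By continuity there is an open neighbourhood $O_c$ of $c$ such that the arc of the same parameter length centred at any point of $O_c$ catches every point of $O_c$. We may take $O_c$ and all these arcs to lie in the open ball $B(c,\delta(c)/100)$.

Cover each compact set $A\cap\{2^{-l-1}\leq\delta\leq2^{-l}\}$ by finitely many $O_c$, with $c$ in that set. Pass to a subsequence so that $m_k\in A$ and $|m_{k+1}|<|m_k|/2$. First take the arcs centred at the $m_k$, which are disjoint. Then, for each $O_c$ in the cover, choose one of its arcs on an integral curve not used before. This is possible because countably many curves cannot fill an open set.

We obtain disjoint arcs $\alpha_j\subset B(c_j,\delta_j/100)$, where $c_j\in A$ and $\delta_j=\delta(c_j)\to0$. Each $m_k$ lies on one of them. Each $x\in A$ is caught by some $\alpha_j$ with $|x-c_j|<|c_j|/100$. The sets $W\cap B(c_j,2\delta_j)$ form a locally finite family in $\M$, since on them $|x|\leq\frac34$ and $\delta\leq3\delta_j$.

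\textit{Step 2: disjoint rays containing the arcs.} Choose disjoint connected open sets $G_j$ with $\alpha_j\subset G_j\subset B(c_j,\delta_j/100)$. Inductively choose $x_j\in G_j$, and let $\rho_j$ be the half-open straight segment from $x_j$ to a nearest point $e_j$ of $\R^n\setminus W$. In doing so, keep $x_j$ off the lines containing the earlier segments. Each $\rho_j$ is a ray in $\M$.

These rays are disjoint. If $\rho_i$ and $\rho_j$ met at $y$, with $i<j$, then $|y-e_i|=\delta(y)=|y-e_j|$. Since $x_j$ is not on the line through $y$ and $e_i$, we would have
\[
\delta(x_j)\leq|x_j-e_i|<|x_j-y|+|y-e_i|=\delta(x_j).
\]

Two embedded compact arcs in a connected manifold of dimension at least two are related by a compactly supported diffeomorphism \cite[Chapter 8, Theorem 3.1]{Hirsch}. Choose one supported in $G_j$ that takes a short subarc of $\rho_j$, not containing $x_j$, onto $\alpha_j$. By local finiteness these combine to a diffeomorphism $\Theta$ of $\M$. It moves each $x\in W$ by at most $\delta(x)/40$. So the $\Theta(\rho_j)$ are disjoint rays, with
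\[
\alpha_j\subset\Theta(\rho_j)\subset W\cap B(c_j,2\delta_j).
\]

\textit{Step 3: the point $q$.} These rays form a locally finite family of disjoint closed sets, so they have disjoint neighbourhoods. Lemma \ref{thin} gives disjoint thin horns, the $j$th of which lies in $W\cap B(c_j,2\delta_j)$ and has $\alpha_j$ on its axis. Parametrise it so that $|z|<\delta_j$ on $\alpha_j$. Let $q$ be the sum of these horns with weights $|c_j|$. Since $\delta_j\leq|c_j|$,
\begin{equation}
\label{arcs}
y_k\in\alpha_{j_k}\ \text{ and }\ c_{j_k}\to0\quad\Longrightarrow\quad y_k\to q.
\end{equation}
This gives (a), and Lemma \ref{noregular} gives (b). Also $|x|\leq3|c_j|$ on the $j$th horn, so $p\cov q$.

\textit{Step 4: proof of (c).} Let $B$ be a set of regular points covering $q$. Combine the extensions of $g$ associated with the points of $B$ by a partition of unity. Where they are defined on the closure of $\M$, these extensions agree by continuity. The result is therefore a Lorentzian metric extending $g$ on an open set $\M'\supset\M\cup B$. Choose a continuous timelike line field $\Lambda$ on $\M'$.

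Let $x'_k\to p$. For large $k$, the point $x'_k$ is caught by an arc $\alpha_{j_k}$, and $c_{j_k}\to0$. Orient $\Lambda$ along this arc. The inner product of $V$ with the unit vector spanning $\Lambda$ has opposite signs at the two ends. Hence there is $y_k\in\alpha_{j_k}$ at which $V_k=V(y_k)$ is orthogonal to $\Lambda$.

By \eqref{arcs}, $y_k\to q$. Along a subsequence, $y_k$ therefore converges in $\M'$ to some $b\in B$. The metric is positive definite on $\Lambda^\perp$, and $g(V_k,V_k)\leq|x'_k|\to0$. So $V_k$ converges to the zero vector at $b$, and $x'_k=\exp_{y_k}V_k\to b$. Thus $B\cov p$.
\end{proof}

\begin{cor}
\label{mixedpure}
Every mixed point at infinity of a space-time covers a pure point at infinity.
\end{cor}

\begin{proof}
Apply Proposition \ref{skeleton} to a sequence on a geodesic approaching the given point $p$. This geodesic approaches $q$. No finite geodesic does, since $p\cov q$. So $q$ is a point at infinity. It is essential by (c), and pure by (b).
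\end{proof}

\section{Examples}
\label{examples}

The diagonal entries of Table \ref{table} and the entry $(I_m,R)$ are forced by the definitions, and $(I_m,I_p)$ is Corollary \ref{mixedpure}. All the coverings marked $\circ$ occur, by Corollary \ref{aleph}. To prove Theorem \ref{forced}, it remains to show that each of these 24 coverings can fail. Every example below works in all dimensions $n\geq2$.

\begin{ex}[Points of the universal example]
\label{first}
Apply the construction of Section \ref{universal} to a diagram with one element.

For the label $R$, the point is unapproachable, so covers no point of type $I_r$ or $S_r$. For the labels $U$, $I_r$ and $S_r$, it is a sum of thin horns, so covers no regular point. For the labels $S_r$ and $S_d$, no infinite geodesic approaches it, so it covers no point of type $I_r$, $I_m$ or $I_p$.

Finally, for the label $S_d$, any sequence on a geodesic that converges to the point converges to the tip of $\chi_S$. By Lemma \ref{tests}(a), it covers no point of type $S_r$.
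\end{ex}

\begin{ex}[A pure singularity covering only pure singularities]
Let $D$ be the open unit ball of $\R^{n-1}$. Choose a smooth curve $\omega:(0,1]\to D$ such that $\omega((0,c])$ is dense in $D$ for every $c>0$. Consider the horn in $\X$ given by
\[
t=\tfrac14z_1,\qquad x=\omega(z_1)+tz'.
\]
Let $q$ be covered by its tip, and let $V_k$ be a decreasing base of traces of $q$, contained in the horn. Each $V_k$ contains a ray, along which $z_1$ takes all small values. So the projection of $V_k$ to the $x$ coordinates contains a dense open subset of $D$. By Baire's theorem, some line $x=\mathrm{const}$ meets every $V_k$. This line is a finite geodesic approaching $q$, along which the curvature diverges. Thus every point covered by the tip is an essential singularity. The tip is therefore pure, and covers no point of type $U$ or $S_r$.
\end{ex}

\begin{ex}[Pure and mixed points at infinity covering no removable point at infinity]
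Alter the metric of $\M_n$ in $t<\frac12$, so that for $t\leq\frac14$ it is
\[
-dT^2+e^{2T^2}|dx|^2,\qquad T=-\log t.
\]
Lemmas \ref{geodesics}(a) and \ref{windows} are unaffected. The Kretschmann scalar is at least $4(2+4T^2)^2$, so still tends to infinity as $t\to0$. Along a geodesic in this region, $\dot T^2=\kappa+|k|^2e^{-2T^2}$. If the alteration is kept diagonal and independent of $x$, then $k$ is constant along the whole geodesic. So $\dot T$ is bounded, and $T$ is bounded above on each finite geodesic.

The tip of $\chi_S$ is still approached by the geodesic $x=0$, and is now a pure point at infinity. Let $J$ be the set of negative integers, and take any $f\in\F$. The sum of $\chi_S$ and the patch of $r(f,J)$ is a mixed point at infinity. A sequence on a geodesic converging to either of these two points has $t\to0$. By Lemma \ref{tests}(a), neither covers a point of type $I_r$.
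\end{ex}

\medskip
\textbf{A space-time with a dense geodesic.} The last two examples use the following space-time, which has closed timelike curves. Let $g_0$ be the Minkowski metric on $\R^n$, with coordinates $\zeta=(t,x)$. Fix a null vector $\nu$ with no zero component. Choose periods $L_a\geq100$ for the coordinates so that the numbers $\nu^a/L_a$ are rationally independent. Let $\Y$ be the resulting torus with the origin removed, with metric $g=Fg_0$. Here $F$ is smooth and positive on $\Y$, equals $1+|\zeta|^{3/2}$ for $|\zeta|\leq\frac12$, and is constant outside the unit ball.

Fix a half-line $\gamma$ in the direction $\nu$ that misses the origin. After reparametrisation it is a null geodesic, and all its tails are dense. So it approaches every boundary point of $\Y$, and of any connected open subset of $\Y$ containing it. These space-times have no points of type $U$.

Along a geodesic with affine parameter $\sigma$ and $g(\dot\zeta,\dot\zeta)=c$, put $d\lambda=d\sigma/F$. The geodesic equations become
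\[
\zeta''=\tfrac12c\,\operatorname{grad}_{g_0}F,\qquad g_0(\zeta',\zeta')=cF.
\]
The functions $F$, $1/F$ and $dF$ are bounded. A finite geodesic therefore has an endpoint $\zeta_0$ in the torus, and
\begin{equation}
\label{taylor}
\zeta(\lambda)=\zeta_0+(\lambda-\lambda_0)u+O\bigl((\lambda-\lambda_0)^2\bigr),\qquad g_0(u,u)=cF(\zeta_0).
\end{equation}
Here $u\neq0$, since either $c\neq0$ or $\zeta'$ is constant. Put $\Omega=\{0<t<1,\ x^1>t^{3/2}/3\}$, in the coordinates near the origin. If $\zeta_0=0$ and $u$ is parallel to $\partial_t$, then \eqref{taylor} gives $x=O(t^2)$. Hence:
\begin{itemize}
\item[($*$)] no finite geodesic contains a sequence in $\Omega$ that tends to $0$ with $|x|/t\to0$.
\end{itemize}

Near the origin, the scalar curvature is $-(n-1)F^{-2}\Box F+O(1)$, where
\[
\Box F=\frac32|\zeta|^{-1/2}\Bigl(n-2-\frac{g_0(\zeta,\zeta)}{2|\zeta|^2}\Bigr).
\]
It diverges whenever $\zeta\to0$ with a timelike limiting direction.

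It follows that $\Y$ is maximally extended. Any two points of a connected Lorentzian manifold are joined by a broken geodesic with timelike pieces. In a proper extension, some finite timelike geodesic of $\Y$ would therefore end at a regular boundary point. By \eqref{taylor}, it would converge to the origin of the torus with a timelike limiting direction, and the curvature would diverge along it.

\begin{ex}[Points covering no irregular unapproachable point]
Let $\chi$ be the horn in $\Y$ given by $t=z_1/100$, $x=t^{3/2}(2\partial_1+z')$. By ($*$), no finite geodesic approaches its tip. The scalar curvature diverges there, so the tip has type $I_p$.

The next step adapts Example 33 of \cite{SS}, described in \cite[Example 25]{Irmer}. In the flat part of $\Y$, take a short closed segment parallel to $\nu$ and disjoint from $\gamma$, with midpoint $b$. Around it take coaxial cylinders of the same length, without end caps, whose radii decrease to zero. For $n=2$ each cylinder is a pair of segments. All but countably many radii give a cylinder disjoint from $\gamma$, and we use only such radii. Removing the segment and the cylinders leaves a connected open set containing $\gamma$ and $\chi$.

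For this space-time, $b$ has type $R$. No finite geodesic approaches it, because a straight segment ending at $b$ either runs along the axis or crosses the cylinders. An irregular point equivalent to $b$ thus has type $I_r$. An irregular point equivalent to a point of the outermost cylinder has type $S_r$. A small coordinate ball about $b$ gives a patch omitting a radius, and its sum with $\chi$ has type $I_m$. None of these five points covers a point of type $U$.
\end{ex}

\begin{ex}[A directional singularity covering no pure singularity]
\label{last}
We work in the maximally extended space-time $\Y$. Put $\theta_j=10^{-j}$ for $j\geq1$. In the $(t,x^1)$ plane, take the ray that runs along $t=\theta_j^2$ from $x^1=-\theta_j^3$ to $x^1=\theta_j^3$, and then straight to the origin, with the corner slightly rounded. These rays are disjoint and locally finite in $\Y$. Surround them by disjoint horns, so that on the $j$th horn
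\[
0<t<2\theta_j^2,\qquad |x|<2\theta_jt,
\]
and $x^1>\theta_jt/2$ outside a compact subset. Outside this compact subset, the horn lies in $\Omega$. Parametrise it so that $|z|<\theta_j$ at the point $(\theta_j^2,0)$.

Let $p$ be the sum of these horns with weights $\theta_j$. The points $(\theta_j^2,0)$ converge to $p$. They lie on the $t$ axis, which is a finite geodesic along which the scalar curvature diverges. So $p$ is an essential singularity.

We claim that every point $q$ covered by $p$ covers a point at infinity. Let $V_k$ be a decreasing base of traces of $q$, contained in the union of the interiors of the horns. Each $V_k$ contains a ray. This ray lies in a single horn, of index $j_k$, and has a tail in $\Omega$. Since the weights are positive and $p\cov q$, we have $j_k\to\infty$. Pass to a subsequence on which the $j_k$ are distinct. Surround the $k$th tail by a horn inside $V_k\cap\Omega$, and let $q'$ be the sum of these new horns with weights $2^{-k}$.

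A sequence converging to $q'$ is eventually in each $V_k$, so $q\cov q'$. Such a sequence also tends to $0$ in $\Omega$ with $|x|/t\to0$. By ($*$), no finite geodesic approaches $q'$. The dense geodesic $\gamma$ does, so $q'$ is a point at infinity. This proves the claim.

Taking $q=p$ shows that $p$ is directional, and the claim shows that it covers no point of type $S_p$. It covers no point of type $R$ or $U$ either, since $\Y$ has none.
\end{ex}

Examples \ref{first} to \ref{last} account for $12$, $2$, $2$, $5$ and $3$ entries of Table \ref{table} respectively. These are all 24 entries marked $\circ$, and the proof of Theorem \ref{forced} is complete.

\end{document}
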